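\documentclass{article}

\usepackage{amsfonts,amssymb,booktabs}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[small]{titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheoremstyle{exstyle}{}{}{\normalfont}{}{\normalfont\itshape}{.}{ }{}
\theoremstyle{exstyle}
\newtheorem{counterexample}[theorem]{Counterexample}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dev}{\operatorname{dev}}

\title{\bf Rounding of relaxed controls with a bounded number of switchings:\\
Exact bounds and a disproof of the Sager--Zeile conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\abstractname}{}
\begin{abstract}
We study how well a relaxed control with $n\ge3$ modes can be approximated by a binary control that switches at most $\sigma$ times, where the error is the largest deviation between the integrals of the two controls. Sager and Zeile conjectured a formula for the worst-case error, consisting of one branch for $\sigma\le n-2$ and one for all larger budgets. We show that both branches are false. For all $\sigma\le n-2$, we determine the worst-case error exactly. For every $n\ge4$ and every $\sigma\ge n+47$, we show that it exceeds the conjectured value, and that even the conjectured asymptotic constant $1/2$ is too small. Our approach is to project the controls to finite dimension by local averaging. The upper bounds then follow from the integrality of two polytopes, while the lower bound for large budgets comes from a valid inequality that couples four modes.

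\medskip\noindent
\textbf{Keywords.} Mixed-integer optimal control, combinatorial integral approximation, switching constraints, integer polytopes
\end{abstract}

\section{Introduction}\label{sec:intro}

Many dynamical systems are operated by selecting, at each point in time, one out of finitely many modes, e.g., a gear or a configuration of valves. A standard way to treat the resulting mixed-integer optimal control problems consists of two steps. One first solves a relaxed problem, in which convex combinations of the modes are allowed. The relaxed control is then rounded to a binary one in such a way that the integrals of both controls stay close to each other. The second step is known as \textit{Combinatorial Integral Approximation (CIA)}~\cite{SJK11}. Under suitable regularity assumptions, the deviation between the integrals bounds the distance between the associated states, both for ordinary~\cite{SBD12} and for semilinear parabolic differential equations~\cite{HS13}. Bounds on this deviation are thus the basis of the a priori guarantees for the method.

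In the absence of further constraints, the rounding step is well understood. On a grid of mesh size $\Delta$, the \textit{Sum-Up Rounding} strategy achieves a deviation of order $\Delta$~\cite{SBD12}, with a constant that grows logarithmically in the number $n$ of modes~\cite{KLM20}. By Tijdeman's solution of the chairman assignment problem~\cite{Tij80}, the best possible bound on equidistant grids is $\frac{2n-3}{2n-2}\Delta$. However, the rounded control may switch at every grid point, which is unacceptable in most applications. For this reason, switching costs have been included in the rounding problem~\cite{BHKM21}, and error bounds have been derived under minimum dwell time constraints~\cite{ZRS21}.

The most direct remedy is to allow at most $\sigma$ switchings on the entire time horizon. This problem was investigated by Sager and Zeile~\cite{SZ21}, who obtained tight bounds for two modes. For $n\ge3$, a horizon of length one, and vanishing mesh size, their results place the worst-case deviation between
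\begin{equation}\label{eq:known}
\theta^\star(n,\sigma):=
\begin{cases}
\frac{1}{\sigma+2} & \text{if }\sigma\le n-2,\\[3pt]
\frac{1}{2\sigma+4-n} & \text{if }\sigma\ge n-1,
\end{cases}
\qquad\text{and}\qquad
\frac{2n-3}{2n-2}\cdot\frac{1}{\sigma+1}\;.
\end{equation}
They conjectured that the lower bound $\theta^\star$ is the correct value, up to an additive term of half a mesh size. To the best of our knowledge, neither branch of this conjecture has been decided so far.

In this paper, we disprove both branches. For all $1\le\sigma\le n-2$, we show that the worst-case deviation equals
\[
\max\Big\{\frac{1}{\sigma+2},\ \frac{1}{r+r^2+\dots+r^{\sigma+1}}\Big\},\qquad r=\frac{n}{n-1}\;.
\]
This closes the gap in~\eqref{eq:known} and tells exactly when the first branch fails. For $n\ge4$, we show that the worst-case deviation is larger than $\theta^\star$ for every $\sigma\ge n+47$, and that it is at least $(\frac{13}{25}-o(1))/\sigma$ for $\sigma\to\infty$.

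We use the same projection as Buchheim, Gr\"utering, and Meyer~\cite{BGM24}. In order to compute dual bounds for parabolic control problems, they project sets of switching controls to finite dimension by local averaging, study the projections by polyhedral combinatorics, and lift valid inequalities back to function space. We apply this projection, and one argument from their integrality proof, to the rounding step, which is not studied there. We also use the classical fact that network flows can round all partial sums of a sequence simultaneously; see, e.g.,~\cite{Knu95}.

The paper proceeds as follows. Section~\ref{sec:problem} specifies the rounding problem and states the conjecture. In Section~\ref{sec:worst}, we introduce the projections and then treat small and large switching budgets separately. Section~\ref{sec:eval} compares the new bounds with the previous ones and lists the cases that remain open.

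\section{Rounding problem}\label{sec:problem}

Throughout, we fix integers $n\ge3$ and $\sigma\ge1$. For a final time $T>0$, the set of \emph{relaxed controls} is
\[
R:=\Big\{v\in L^\infty(0,T;\R^n)\colon v(t)\ge0,\ \textstyle\sum_{j=1}^n v_j(t)=1\ \text{ f.a.a.\ }t\in(0,T)\Big\},
\]
and the set of \emph{feasible switching controls} is
\[
D_\sigma:=\Big\{u\in R\colon u(t)\in\{0,1\}^n\text{ f.a.a.\ }t\in(0,T),\ \tfrac12\textstyle\sum_{j=1}^n|u_j|_{BV(0,T)}\le\sigma\Big\}.
\]
Every $u\in D_\sigma$ divides the horizon into at most $\sigma+1$ maximal open intervals on which it is constant. We call these intervals the \emph{blocks} of $u$, and a block has \emph{mode} $j$ if $u_j=1$ on it. The choice of the initial mode does not count as a switching.

Given $u\in D_\sigma$ and $v\in R$, we write
\[
U_j(t):=\int_0^t u_j\dd s,\qquad V_j(t):=\int_0^t v_j\dd s,\qquad g_j:=U_j-V_j\;.
\]
The rounding problem for $v$ then reads
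\begin{equation}\tag{CIA}\label{eq:cia}
\left\{\quad
\begin{aligned}
\text{min}\quad & \dev(u,v):=\max_{j=1,\dots,n}\ \max_{t\in[0,T]}|g_j(t)|\\
\text{s.t.}\quad & u\in D_\sigma\;.
\end{aligned}\right.
\end{equation}
It admits a minimizer, since there are finitely many sequences of modes and, for each of them, the objective is continuous on the compact simplex of switching points. We will repeatedly use two simple properties:
\begin{align}
&\textstyle\sum_{j=1}^nV_j(t)=t,\text{ and each $V_j$ is continuous and nondecreasing;}\tag{R1}\label{eq:R1}\\
&\text{$g_j$ is nondecreasing on blocks of mode $j$ and nonincreasing elsewhere.}\tag{R2}\label{eq:R2}
\end{align}

We are interested in the \emph{worst-case deviation}
\[
\theta(n,\sigma):=\frac1T\,\sup_{v\in R}\ \min_{u\in D_\sigma}\dev(u,v)\;.
\]
By rescaling time, this number does not depend on $T$, so that we may choose $T$ as we like. For $N\in\N$, define $\theta_N(n,\sigma)$ in the same way, but with $u$ and $v$ restricted to \emph{grid controls}, i.e., to controls that are constant on each of the intervals
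\[
I_i:=\big((i-1)\Delta,\,i\Delta\big),\qquad i=1,\dots,N,\qquad \Delta:=T/N\;.
\]
In this notation, the conjecture is the following.

\begin{conjecture}[Sager and Zeile~\cite{SZ21}]\label{conj}
For $n\ge3$ and $1\le\sigma\le N-2$, we have
\[
\theta_N(n,\sigma)=\theta^\star(n,\sigma)+\tfrac1{2N}\;.
\]
\end{conjecture}

\section{Worst-case deviation}\label{sec:worst}

The value $\theta^\star$ is obtained by counting, for each mode separately, how many blocks are needed to keep $g_j$ from becoming too negative. This ignores that the blocks must also cover the whole horizon without any $g_j$ becoming too large. The effect is visible already for a single switching.

\begin{counterexample}\label{ex:uniform}
Let $v\equiv(\frac1n,\dots,\frac1n)$ and $r:=\frac n{n-1}$. Consider any $u\in D_\sigma$ with $E:=\dev(u,v)$, and let $0=t_0<t_1<\dots<t_k=T$ be the end points of its blocks, so that $k\le\sigma+1$. If the $i$-th block has mode $j$, then
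\[
t_i-t_{i-1}-\tfrac{t_i}n\le g_j(t_i)\le E\;,
\]
and hence $t_i\le r(t_{i-1}+E)$. By induction, we obtain $T\le E\,(r+\dots+r^{\sigma+1})$, so that
\begin{equation}\label{eq:uniform}
\theta(n,\sigma)\ge\frac1{r+r^2+\dots+r^{\sigma+1}}\;.
\end{equation}
As $v$ is a grid control, the same bound holds for $\theta_N$. For $n=5$ and $\sigma=1$, this gives $\theta_N\ge\frac{16}{45}=\frac13+\frac1{45}$, which contradicts Conjecture~\ref{conj} for all $N\ge23$.
\end{counterexample}

For large $\sigma$, the bound~\eqref{eq:uniform} is much weaker than $\theta^\star$, and it is not clear whether it is ever tight. To get further, we follow~\cite{BGM24} and consider the projection by local averaging,
\[
\Pi\colon R\to\R^{N\times n},\qquad \Pi(v)_{ij}:=\frac1\Delta\int_{I_i}v_j\dd t\;.
\]
It restricts to a bijection between the grid controls in $R$ and the nonnegative matrices with row sums one. For such a matrix $z$, let $P(z)$ be the set of all $x\in\R^{N\times n}$ with
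\[
\sum_{j'=1}^nx_{ij'}=1,\qquad 0\le x_{ij}\le\lceil z_{ij}\rceil,\qquad
\Big\lfloor\sum_{l=1}^iz_{lj}\Big\rfloor\le\sum_{l=1}^ix_{lj}\le\Big\lceil\sum_{l=1}^iz_{lj}\Big\rceil
\]
for all $i=1,\dots,N$ and $j=1,\dots,n$.

\begin{lemma}\label{lem:polytope}
For any $v\in R$, the set $P(\Pi v)$ is a 0/1-polytope containing $\Pi v$. If $u$ is a grid control such that $\Pi u$ is a vertex of this polytope, then $\dev(u,v)\le\Delta$.
\end{lemma}

\begin{proof}
Clearly, $\Pi v\in P(\Pi v)$. Consider a network with nodes $i$ of supply one, transshipment nodes $(i,j)$, and a sink of demand $N$. Let an arc from $i$ to $(i,j)$ carry the flow $x_{ij}$, and let an arc from $(i,j)$ to $(i+1,j)$ carry the flow $\sum_{l\le i}x_{lj}$, where $(N+1,j)$ denotes the sink for every $j$. This identifies $P(\Pi v)$ with a set of flows subject to integer lower and upper bounds. All vertices are thus integer~\cite[Chap.~19]{Sch86}.

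If $\Pi u$ is a vertex, the constraints on the partial sums give $|g_j(i\Delta)|\le\Delta$ for all $i$ and $j$. By~\eqref{eq:R2}, each $g_j$ is monotone between consecutive grid points, which shows the second assertion.
\end{proof}

As a consequence, the discretized and the continuous problem differ by at most one mesh size, regardless of $n$ and $\sigma$.

\begin{theorem}\label{thm:grid}
For all $N\in\N$, we have $\theta(n,\sigma)\le\theta_N(n,\sigma)\le\theta(n,\sigma)+\frac1N$.
\end{theorem}

\begin{proof}
For $v\in R$, let $\bar v$ be the grid control with $\Pi\bar v=\Pi v$. The integrals of $v$ and $\bar v$ agree at all grid points. By~\eqref{eq:R2}, we thus have $\dev(u,v)=\dev(u,\bar v)$ for every grid control $u\in D_\sigma$. This implies the first inequality.

For the second one, let $v$ be a grid control and choose $u\in D_\sigma$ with $\dev(u,v)\le T\theta(n,\sigma)$. Let $u'$ be the grid control given by a vertex of $P(\Pi u)$. On each interval $I_i$, it takes a value that $u$ takes on some subinterval of $I_i$. As in the proof of integrality in~\cite{BGM24}, such a replacement does not increase the number of switchings, so that $u'\in D_\sigma$. Lemma~\ref{lem:polytope} and the triangle inequality yield $\dev(u',v)\le T\theta(n,\sigma)+\Delta$.
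\end{proof}

In particular, whenever $\theta(n,\sigma)>\theta^\star(n,\sigma)$, the formula in Conjecture~\ref{conj} fails on all sufficiently fine grids, even as an upper bound. It therefore suffices to investigate $\theta$. In the following subsections, we discuss the two branches of~\eqref{eq:known} in turn. We always scale time such that the critical deviation is one.

\subsection{Small switching budgets}\label{sec:small}

We distinguish two cases, depending on whether some mode has total weight $V_j(T)>1$. If so, we can save one switching compared to the rounding of Lemma~\ref{lem:polytope}.

\begin{lemma}\label{lem:heavy}
Let $T=\sigma+2$ and let $v\in R$ satisfy $V_j(T)>1$ for some $j$. Then there exists $u\in D_\sigma$ with $\dev(u,v)\le1$.
\end{lemma}

\begin{proof}
Choose $N=\sigma+2$, so that $\Delta=1$. The matrix $\Pi v$ has a column sum larger than one, and it is a convex combination of vertices of $P(\Pi v)$. Hence some vertex has a column sum of at least two. The corresponding grid control $\tilde u$ uses some mode on at least two intervals, and $\dev(\tilde u,v)\le1$ by Lemma~\ref{lem:polytope}. Our aim is to make two intervals with the same mode adjacent.

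Let $b$ be the first index such that the mode of $\tilde u$ on $I_b$ has been used before, and call this mode $j_0$. On $(0,b)$, the control $\tilde u$ thus uses $j_0$ twice and $b-2$ further modes $j_1,\dots,j_{b-2}$ once each. Define
\[
\tau_l:=\inf\{t\colon V_{j_l}(t)\ge1\}\in[1,\infty],\qquad l=0,\dots,b-2,
\]
and number the modes such that $\tau_1\le\dots\le\tau_{b-2}$. From $\dev(\tilde u,v)\le1$ we get $V_{j_0}(b)\ge1$, i.e., $\tau_0\le b$. Moreover, \eqref{eq:R1} implies
\begin{equation}\label{eq:tau}
\tau_l\ge l\qquad\text{and}\qquad\max\{\tau_0,\tau_l\}\ge l+1\qquad\text{for }l=1,\dots,b-2\;.
\end{equation}
Set $p:=\min\{\lfloor\tau_0\rfloor,b-1\}\ge1$, so that $p\le\tau_0\le p+1$. Let $u$ be the grid control that uses the modes
\[
j_1,\dots,j_{p-1},\ j_0,\ j_0,\ j_p,\dots,j_{b-2}
\]
on $I_1,\dots,I_b$ and agrees with $\tilde u$ afterwards. It has at most $N-1$ blocks, so that $u\in D_\sigma$.

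We claim that $u$ starts using $j_l$ no later than $\tau_l$. For $l=0$, the starting time is $p-1\le\tau_0$. For $1\le l<p$, it is $l-1\le\tau_l$. For $p\le l\le b-2$, it is $l+1$. In this case, $p<b-1$ gives $p=\lfloor\tau_0\rfloor$ and hence $\tau_0<l+1$, so that~\eqref{eq:tau} yields $\tau_l\ge l+1$. This proves the claim.

Within $(0,b)$, each mode $j_l$ is used by $u$ on a single interval. At the left end of this interval, we have $g_{j_l}\ge-1$ by the claim. At its right end, we have $g_{j_l}\le1$: for $l\ge1$ since $U_{j_l}=1$ there, and for $l=0$ since $U_{j_0}(p+1)=2$ and $V_{j_0}(p+1)\ge1$. Finally, $g_{j_l}(b)$ has the same value for $u$ as for $\tilde u$. By~\eqref{eq:R2}, we conclude that $|g_{j_l}|\le1$ on $[0,b]$. For all other modes, and for all times after $b$, the errors of $u$ and $\tilde u$ coincide.
\end{proof}

If no mode has weight larger than one, the inequalities $g_j\ge-1$ hold for every control. It then remains to bound the errors from above. For $k\in\N$ and $\nu\ge2$, we abbreviate
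\[
B_k(\nu):=\sum_{i=1}^k\Big(\frac\nu{\nu-1}\Big)^i\;.
\]
The next result shows that, for this one-sided problem and $n\ge2k$, no relaxed control is harder to approximate than the one of Counterexample~\ref{ex:uniform}.

\begin{lemma}\label{lem:light}
Let $k:=\sigma+1\le n$ and $\nu:=\max\{n,2k\}$. If $T\le B_k(\nu)$, then for every $v\in R$ there exists $u\in D_\sigma$ with $g_j(t)\le1$ for all $j$ and all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Extend $v$ arbitrarily to a relaxed control on $(0,\infty)$, and let $\mu(t)$ be the $k$-th largest of the numbers $V_1(t),\dots,V_n(t)$. The function $\mu$ is continuous, and $0\le\mu(t)\le t/k\le t/2$ by~\eqref{eq:R1}. Starting with $s_0:=0$, the intermediate value theorem thus provides points $s_0<s_1<\dots<s_k$ with
\begin{equation}\label{eq:s}
s_i=s_{i-1}+1+\mu(s_i),\qquad i=1,\dots,k\;.
\end{equation}
Let $K_i$ consist of $k$ modes with the largest values $V_j(s_i)$, and define
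\[
c_{ij}:=V_j(s_i)-\mu(s_i)\ge0\quad\text{for }j\in K_i,\qquad X_i:=\sum_{j\in K_i}c_{ij}\;.
\]
We will show that the loss in $s_k$ caused by the excesses $X_i$ can be recovered by a suitable choice of modes.

All modes outside $K_i$ satisfy $V_j(s_i)\le\mu(s_i)$, so that~\eqref{eq:R1} gives $s_i\le\nu\,\mu(s_i)+X_i$. With $\rho:=\frac\nu{\nu-1}$, we deduce from~\eqref{eq:s} that
\[
s_i\ge\rho\,\big(s_{i-1}+1-\tfrac1\nu X_i\big)\;.
\]
Bernoulli's inequality yields $\rho^{-k}\ge1-\frac k\nu\ge\frac12$, and hence $\rho^k/\nu\le1/k$. Consequently,
\begin{equation}\label{eq:loss}
s_k\ge B_k(\nu)-\frac1\nu\sum_{i=1}^k\rho^{k-i+1}X_i\ge B_k(\nu)-\frac1k\sum_{i=1}^kX_i\;.
\end{equation}

Now consider the polytope of all $y\in\R_+^{k\times n}$ with row sums equal to one, column sums at most one, and $y_{ij}=0$ for $j\notin K_i$. As a face of a bipartite matching polytope, it has integer vertices~\cite[Chap.~19]{Sch86}. It contains the point with $y_{ij}=\frac1k$ for all $j\in K_i$. Maximizing $\sum_{i}\sum_{j\in K_i}c_{ij}y_{ij}$, we therefore find pairwise distinct modes $j_i\in K_i$ with
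\begin{equation}\label{eq:gain}
\sum_{i=1}^kc_{i,j_i}\ge\frac1k\sum_{i=1}^kX_i\;.
\end{equation}
Set $t_0:=0$ and $t_i:=t_{i-1}+1+V_{j_i}(s_i)$. By~\eqref{eq:s}, we have
\[
t_i=s_i+\sum_{l=1}^ic_{l,j_l}\ge s_i\;,
\]
and~\eqref{eq:loss} together with~\eqref{eq:gain} shows $t_k\ge B_k(\nu)\ge T$.

Let $u$ use mode $j_i$ on $(t_{i-1},t_i)$ for $i=1,\dots,k$. As these modes are distinct, we obtain
\[
g_{j_i}(t_i)=1+V_{j_i}(s_i)-V_{j_i}(t_i)\le1\;.
\]
By~\eqref{eq:R2}, this gives $g_{j_i}\le1$ on $[0,t_k]$, while all unused modes satisfy $g_j\le0$. The restriction of $u$ to $(0,T)$ has the desired properties.
\end{proof}

Combining both cases, we can determine the worst-case deviation in the entire range of the first branch.

\begin{theorem}\label{thm:small}
For $1\le\sigma\le n-2$ and $r=\frac n{n-1}$, we have
\[
\theta(n,\sigma)=\max\Big\{\frac1{\sigma+2},\ \frac1{r+r^2+\dots+r^{\sigma+1}}\Big\}\;.
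\]
\end{theorem}

\begin{proof}
Let $k:=\sigma+1$. We first show ``$\ge$''. The second term is covered by~\eqref{eq:uniform}. The first term is the known bound from~\cite{SZ21}: take $T=k+1\le n$ and let $v_j=1$ on $(j-1,j)$ for $j=1,\dots,k+1$. Every $u\in D_\sigma$ omits one of these modes, so that $\dev(u,v)\ge1$.

For ``$\le$'', let $T:=\min\{k+1,B_k(n)\}$ and $v\in R$. We have to find $u\in D_\sigma$ with $\dev(u,v)\le1$. If $V_j(T)>1$ for some $j$, we extend $v$ arbitrarily to $(0,k+1)$, apply Lemma~\ref{lem:heavy}, and restrict the result to $(0,T)$.

Otherwise, $g_j\ge-V_j(T)\ge-1$ holds for every control, and the assertion follows from Lemma~\ref{lem:light} provided that $T\le B_k(\max\{n,2k\})$. This is clear for $n\ge2k$. For $n<2k$, Bernoulli's inequality gives
\[
B_k(2k)\ge k+\frac{k(k+1)}{2(2k-1)}\ge k+1\ge T\;,
\]
where the second inequality is equivalent to $(k-1)(k-2)\ge0$.
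\end{proof}

\begin{corollary}\label{cor:small}
Let $1\le\sigma\le n-2$. Then $\theta(n,\sigma)=\theta^\star(n,\sigma)$ if and only if $B_{\sigma+1}(n)\ge\sigma+2$. This holds for $n\le\frac12(\sigma+1)(\sigma+2)+1$ and fails for $n>\frac12(\sigma+1)(\sigma+4)$.
\end{corollary}

\begin{proof}
The equivalence is immediate from Theorem~\ref{thm:small}. For $1\le i\le k:=\sigma+1$, Bernoulli's inequality implies
\[
1+\frac i{n-1}\le r^i\le\Big(1-\frac in\Big)^{-1}\le1+\frac i{n-k}\;.
\]
Summing over $i$ shows that $B_k(n)-k$ lies between $\frac{k(k+1)}{2(n-1)}$ and $\frac{k(k+1)}{2(n-k)}$.
\end{proof}

Note that the hypothesis of Lemma~\ref{lem:heavy} is automatically satisfied if $\sigma+2>n$. Hence $\theta(n,\sigma)\le\frac1{\sigma+2}$ also holds for all $\sigma\ge n-1$. For $\sigma<2n-4$, this improves the upper bound in~\eqref{eq:known}.

\subsection{Large switching budgets}\label{sec:large}

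In this subsection, we assume $n\ge4$. The second branch of Conjecture~\ref{conj} predicts that, in the long run, a deviation of one can be maintained with blocks of average length two. We construct a relaxed control for which this would force every mode to be used on exactly every second of its own time intervals. We then show that each such alternating pattern leaves a gap that requires an additional block.

The construction is based on the following word of length $25$:
\begin{equation}\label{eq:word}
w:=\ 1\,2\,3\,4\,1\,2\,3\,4\,1\,2\,3\quad 1\,4\,3\quad 1\,2\,3\,4\,1\,2\,3\,4\,1\,2\,3\;.
\end{equation}
For $t=0,\dots,25$, let $O_t\subseteq\{1,2,3,4\}$ be the set of letters that occur an odd number of times among $w_1,\dots,w_t$.

\begin{lemma}\label{lem:word}
For every $S\subseteq\{1,2,3,4\}$, there exists $t\le21$ such that $O_t=S$ and the letters $w_{t+1},\dots,w_{t+4}$ are pairwise distinct.
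\end{lemma}

\begin{proof}
The four letters are distinct for $t=0,\dots,7$ and for $t=14,\dots,21$, since they then belong to the first or to the last part of~\eqref{eq:word}. Writing sets without braces and commas, we have
\[
\begin{array}{c|cccccccc}
t&0&1&2&3&4&5&6&7\\\hline
O_t&\emptyset&1&12&123&1234&234&34&4\\
O_{14+t}&24&124&14&134&13&3&23&2
\end{array}
\]
All sixteen subsets appear in this table.
\end{proof}

We extend $w$ to an infinite word $a_1a_2\dots$ over $\{1,2,3,4\}$ by setting $a_i:=w_i$ for $i\le25$ and $a_{i+25}\equiv a_i-1\pmod4$ for all $i\ge1$. Any three consecutive letters of this word are pairwise distinct. Indeed, this holds within $w$ by inspection, and up to renaming the letters, every junction between two copies of $w$ reads $2\,3\mid4\,1$.

For $m\in\N$, let $T=N=n-4+m$ and $J_i:=I_{n-4+i}$ for $i=1,\dots,m$. We define $v^m\in R$ as the binary control that uses the modes $5,\dots,n$ on the unit intervals $I_1,\dots,I_{n-4}$, one after the other, and the mode $a_i$ on $J_i$ for $i=1,\dots,m$.

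\begin{lemma}\label{lem:count}
Let $u$ be a binary control with $K<\infty$ blocks and $\dev(u,v^m)<1$. Then
\begin{equation}\label{eq:count}
2\,(K-n+4)\ge m+\Big\lfloor\frac m{25}\Big\rfloor\;.
\end{equation}
\end{lemma}

\begin{proof}
Each mode $j\ge5$ satisfies $V_j(n-4)=1$, so that it has a block starting before time $n-4$. We fix one such block for each $j\ge5$ and refer to the other $K':=K-n+4$ blocks as the \emph{remaining} ones. A remaining block of mode $j$ is called \emph{free} if $v^m_j=0$ almost everywhere on it. Let $F$ be the number of free blocks. From the projection of $u$, we derive the binary variables
\[
x_i:=\big\lceil\Pi(u)_{n-4+i,\,a_i}\big\rceil,\qquad i=1,\dots,m\;.
\]
Thus $x_i=1$ if and only if some block of mode $a_i$ meets $J_i$. Since $|g_j|<1$, we have:
\begin{equation}\label{eq:two}
\begin{minipage}{0.8\textwidth}
A block of mode $j$ contains no interval of length two on which $v^m_j=0$.
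\end{minipage}
\end{equation}
Two intervals $J_i$ carrying the same letter are separated by at least two intervals carrying other letters. By~\eqref{eq:two}, a block of mode $j$ therefore meets at most one interval $J_i$ with $a_i=j$. Hence
\begin{equation}\label{eq:blocks}
K'\ge\sum_{i=1}^mx_i+F\;.
\end{equation}

For each $i$, let $i^-$ be the largest index smaller than $i$ with $a_{i^-}=a_i$. If there is no such index, we set $x_{i^-}:=0$. Let $A$ be the number of indices with $x_{i^-}=x_i=1$, and let $Z$ be the number of indices with $x_{i^-}=x_i=0$. In the latter case, $u$ has a block of mode $a_i$ between $J_{i^-}$ and $J_i$, or before $J_i$ if $i^-$ does not exist. Otherwise, $g_{a_i}$ would decrease by two, or from $0$ to $-1$, respectively. Such a block is free, and different indices give different blocks, so that $Z\le F$. Moreover,
\[
2\sum_{i=1}^mx_i\ge\sum_{i=1}^m(x_{i^-}+x_i)=m+A-Z\;.
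\]
Together with~\eqref{eq:blocks}, this yields $2K'\ge m+A+F$. It thus remains to show the inequality
\begin{equation}\label{eq:cut}
A+F\ge\Big\lfloor\frac m{25}\Big\rfloor\;.
\end{equation}

For this, consider the $\lfloor m/25\rfloor$ time windows corresponding to complete copies of $w$. As they do not overlap, it suffices to prove that each window contains a free block, or two intervals $J_{i^-}$ and $J_i$ with $x_{i^-}=x_i=1$. Assume that some window contains neither. After renaming modes and shifting indices, it consists of $J_1,\dots,J_{25}$ and carries the word $w$. Whenever both $J_{i^-}$ and $J_i$ lie in the window, the case $x_{i^-}=x_i=0$ is excluded as well, since it would produce a free block in the window. Along the occurrences of each letter in $w$, the values $x_i$ therefore alternate.

Let $S$ be the set of letters whose first occurrence in $w$ has $x_i=1$. By alternation, the first occurrence of a letter after position $t$ has $x_i=1$ if and only if this letter belongs to exactly one of the sets $S$ and $O_t$. Choosing $t$ as in Lemma~\ref{lem:word}, we obtain
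\[
x_{t+1}=x_{t+2}=x_{t+3}=x_{t+4}=0\;.
\]
Let $J$ be the interval of length four formed by $J_{t+1},\dots,J_{t+4}$. Almost everywhere on $J$, the controls $u$ and $v^m$ use different modes. By~\eqref{eq:two}, each block covers a part of $J$ of length less than two, so that at least three blocks meet $J$. The second of them is contained in $J$. It starts after time $n-4$, hence it is a remaining block, and it is free. This contradiction proves~\eqref{eq:cut}.
\end{proof}

Without~\eqref{eq:cut}, the above proof treats all modes separately and only gives $2K'\ge m$, which corresponds to the conjectured block length two. Inequality~\eqref{eq:cut} acts as a cutting plane that couples the four modes, and it leads to a strictly better rate.

\begin{theorem}\label{thm:large}
For $n\ge4$ and $\sigma\ge n-1$, we have
\[
\theta(n,\sigma)\ge\Big(2\sigma+7-n-\Big\lfloor\frac{\sigma-n+5}{13}\Big\rfloor\Big)^{-1}.
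\]
In particular, $\theta(n,\sigma)>\theta^\star(n,\sigma)$ for all $\sigma\ge n+47$, and
\[
\liminf_{\sigma\to\infty}\ \sigma\,\theta(n,\sigma)\ge\frac{13}{25}>\frac12=\lim_{\sigma\to\infty}\sigma\,\theta^\star(n,\sigma)\;.
\]
\end{theorem}

\begin{proof}
Set $h:=\sigma-n+5$ and $m:=2h+1-\lfloor h/13\rfloor$. Since $2h\ge26\lfloor h/13\rfloor$, we have $\lfloor m/25\rfloor\ge\lfloor h/13\rfloor$ and thus $m+\lfloor m/25\rfloor\ge2h+1$. On the other hand, every $u\in D_\sigma$ has $K\le\sigma+1$ blocks, so that $2(K-n+4)\le2h$. Hence~\eqref{eq:count} is violated, and Lemma~\ref{lem:count} shows that $\dev(u,v^m)\ge1$ for all $u\in D_\sigma$. We conclude $\theta(n,\sigma)\ge1/T$ with
\[
T=n-4+m=2\sigma+7-n-\lfloor h/13\rfloor\;.
\]
For $\sigma\ge n+47$, we have $h\ge52$ and therefore $T\le2\sigma+3-n<1/\theta^\star(n,\sigma)$. Finally, $T/\sigma\to\frac{25}{13}$ for $\sigma\to\infty$.
\end{proof}

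\section{Evaluation of bounds}\label{sec:eval}

In this section, we compare our results with~\eqref{eq:known}. It is convenient to report the reciprocal $1/\theta(n,\sigma)$, which is the length of the longest horizon on which a deviation of one can be guaranteed. Table~\ref{tab:bounds} lists the length guaranteed by the previously known upper bound on $\theta$ (Known), the length $1/\theta^\star$ predicted by the conjecture (Conjectured), and the result of Theorem~\ref{thm:small} or Theorem~\ref{thm:large} (New). All entries are obtained by evaluating the respective formulas, rounded to three decimals where necessary.

\begin{table}[htb]
\centering
\begin{tabular}{rrrrr}
\toprule
$n$ & $\sigma$ & Known & Conjectured & New\\
\midrule
5 & 1 & $\ge2.286$ & 3 & $=2.813$\\
10 & 1 & $\ge2.118$ & 3 & $=2.346$\\
10 & 2 & $\ge3.176$ & 4 & $=3.717$\\
10 & 3 & $\ge4.235$ & 5 & $=5$\\
20 & 3 & $\ge4.108$ & 5 & $=4.555$\\
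20 & 10 & $\ge11.297$ & 12 & $=12$\\
\midrule
4 & 51 & $\ge62.4$ & 102 & $\le101$\\
4 & 1000 & $\ge1201.2$ & 2000 & $\le1926$\\
10 & 1000 & $\ge1059.882$ & 1994 & $\le1921$\\
\bottomrule
\end{tabular}
\caption{Values of and bounds on $1/\theta(n,\sigma)$.}\label{tab:bounds}
\end{table}

The upper part of the table shows that, for $\sigma\le n-2$, the conjectured value is correct for some parameters and too optimistic for others. By Corollary~\ref{cor:small}, the transition takes place at $\sigma=\sqrt{2n}+O(1)$. For fixed $\sigma$ and $n\to\infty$, the worst-case deviation tends to $\frac1{\sigma+1}$ instead of $\frac1{\sigma+2}$. By Theorem~\ref{thm:grid}, the exact values carry over to every equidistant grid up to one mesh size. Together with Theorem~\ref{thm:large}, we see that for $n\ge4$ the leading term of Conjecture~\ref{conj} can be correct only in the range $\sqrt{2n}-O(1)\le\sigma\le n+46$.

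For $\sigma\ge n-1$, our results refute the conjectured formula but do not provide the exact value of $\theta(n,\sigma)$. For $n\ge4$, every accumulation point of $\sigma\,\theta(n,\sigma)$ as $\sigma\to\infty$ lies between $\frac{13}{25}$ and $\frac{2n-3}{2n-2}$, and we have no reason to believe that either bound is tight. We also do not know whether $\theta=\theta^\star$ holds for $n=3$ and $\sigma\ge2$, where the construction of Section~\ref{sec:large} is not available, or for $n-1\le\sigma\le n+46$.

\begin{thebibliography}{99}
\small

\bibitem{BHKM21}
F.~Bestehorn, C.~Hansknecht, C.~Kirches, and P.~Manns, \emph{Mixed-integer optimal control problems with switching costs: a shortest path approach}, Math. Program., 188 (2021), pp.~621--652.

\bibitem{BGM24}
C.~Buchheim, A.~Gr\"utering, and C.~Meyer, \emph{Parabolic optimal control problems with combinatorial switching constraints, Part~I: Convex relaxations}, SIAM J. Optim., 34 (2024). Preprint on arXiv, March 2022.

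\bibitem{HS13}
F.~M. Hante and S.~Sager, \emph{Relaxation methods for mixed-integer optimal control of partial differential equations}, Comput. Optim. Appl., 55 (2013), pp.~197--225.

\bibitem{KLM20}
C.~Kirches, F.~Lenders, and P.~Manns, \emph{Approximation properties and tight bounds for constrained mixed-integer optimal control}, SIAM J. Control Optim., 58 (2020), pp.~1371--1402.

\bibitem{Knu95}
D.~E. Knuth, \emph{Two-way rounding}, SIAM J. Discrete Math., 8 (1995), pp.~281--290.

\bibitem{SBD12}
S.~Sager, H.~G. Bock, and M.~Diehl, \emph{The integer approximation error in mixed-integer optimal control}, Math. Program., 133 (2012), pp.~1--23.

\bibitem{SJK11}
S.~Sager, M.~Jung, and C.~Kirches, \emph{Combinatorial integral approximation}, Math. Methods Oper. Res., 73 (2011), pp.~363--380.

\bibitem{SZ21}
S.~Sager and C.~Zeile, \emph{On mixed-integer optimal control with constrained total variation of the integer control}, Comput. Optim. Appl., 78 (2021), pp.~575--623.

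\bibitem{Sch86}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Tij80}
R.~Tijdeman, \emph{The chairman assignment problem}, Discrete Math., 32 (1980), pp.~323--330.

\bibitem{ZRS21}
C.~Zeile, N.~Robuschi, and S.~Sager, \emph{Mixed-integer optimal control under minimum dwell time constraints}, Math. Program., 188 (2021), pp.~653--694.

\end{thebibliography}
\end{document}
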